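# A short proof of the central limit theorem for multiscale Markov chain models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kang, Kurtz and Popovic established a functional central limit theorem for the slow component of a process with three time scales. Their proof passes to the limit in random occupation measures. We give a proof that needs only a sequence of deterministic measures on the state space: the expected occupation measure up to the time at which the averaging error is largest. The original statement omits two regularity hypotheses that its proof uses. We state them, and show by example that neither can be dropped.

## 1. Introduction

A Markov process $V^N$ with a slow component $V_0^N$ and several fast components often obeys two limit theorems. The first is a law of large numbers. The slow drift $F$ may be replaced by its mean $\bar F$ under the equilibrium of the fast components, so that $V_0^N$ approaches a solution of $\dot V_0=\bar F(V_0)$; see, for example, Khas'minskii (1966) and Kurtz (1992). The second is a Gaussian limit for $U^N=r_N(V_0^N-V_0)$. Without fast components, this goes back to Kurtz (1971). With them, one first converts the integral of $F-\bar F$ into a martingale by solving a Poisson equation, as in Bhattacharya (1982).

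Both limits are contained in Theorem 2.11 of Kang, Kurtz and Popovic (2014), cited below as KKP. Given an approximate solution $H_N$ of the Poisson equation (the *corrector*), the difficulty is to prove

$$
\int_0^t f(V^N(s))\,ds\longrightarrow\int_0^t\bar f(V_0(s))\,ds \tag{1.1}
$$

for the functions $f$ that describe the drift, the covariance and the error terms. No mixing estimate is available. One knows only that the fast equilibria are unique.

KKP follow the method of Kurtz (1992). They prove relative compactness of the random space–time occupation measures and of the associated integral processes, and extract a random limit measure. They identify a limiting martingale of finite variation, and then factor the random measure by a result from that paper. The later frameworks of Hutzenthaler, Pfaffelhuber and Printz (2015) and Enger and Pfaffelhuber (2021) also rest on Kurtz (1992), and Ganguly and Kang (2026) describe this as the standard strategy.

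We take expectations first. At a fixed time, that would give only convergence of means. Instead, let $R_N(t)$ be the difference of the two sides of (1.1), let $\tau_N$ be the time at which $R_N$ is largest on $[0,T]$, and set

$$
\nu_N(B)=E\int_0^{\tau_N}\mathbf 1_B(V^N(s))\,ds. \tag{1.2}
$$

Then

$$
E\max_{t\le T}R_N(t)=\int f\,d\nu_N-E\int_0^{\tau_N}\bar f(V_0(s))\,ds .
$$

Uniform convergence in (1.1) thus becomes a question about deterministic measures on a subset of Euclidean space. It does not matter that $\tau_N$ is not a stopping time, because one integration by parts gives the stationarity equations uniformly in time. No random measures or path-space compactness arguments are needed. The only functional limit theorem we quote is the martingale central limit theorem, which KKP also use.

Several ingredients are borrowed. The expansion of $U^N$ is that of KKP. Expected occupation measures go back to Kryloff and Bogoliouboff (1937), and identifying the limit by disintegration is the deterministic counterpart of Example 2.3 in Kurtz (1992). Linearizing a supremum by selecting the point where it is attained is a familiar device from the theory of maximal functions.

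As printed, the theorem of KKP is false. Its proof uses continuity of the limiting generators and an integrability condition on the jumps of the corrector, and neither is among its hypotheses. We prove all of its conclusions with these two hypotheses made explicit.

*Outline*: Section 2 lists the conditions, proves (1.1) in three lemmas, and deduces the central limit theorem, Theorem 2.12. Section 3 shows that neither hypothesis can be omitted and gives a criterion for the jump condition for Markov chains. The Appendix states the martingale central limit theorem.

## 2. The central limit theorem for three time scales

Let $V^N=(V_0^N,V_1^N,V_2^N)$ be an adapted càdlàg process with values in $\mathbb E^N\subset\mathbb E=\mathbb E_0\times\mathbb E_1\times\mathbb E_2$, where $\mathbb E_i\subset\mathbb R^{d_i}$. Each point of $\mathbb E$ is assumed to be the limit of a sequence $v_N\in\mathbb E^N$. We are given operators $A_N$ such that, for $h\in\mathcal D(A_N)$,

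$$
h(V^N(t))-h(V^N(0))-\int_0^tA_Nh(V^N(s))\,ds
$$

is a càdlàg local martingale. We write $\nu f=\int f\,d\nu$, $\|x\|_T=\sup_{t\le T}|x(t)|$ and $\Delta x(t)=x(t)-x(t-)$. Square brackets denote quadratic variation and covariation. Statements involving $T$ are meant for every $T>0$.

**Condition 2.1** (Scaling parameters). The positive numbers $r_N$, $r_{1,N}$, $r_{2,N}$ satisfy $r_N\to\infty$, $r_N/r_{1,N}\to0$ and $r_{1,N}/r_{2,N}\to0$. We put $r_{0,N}=1$.

**Condition 2.2** (Tightness). There is a Borel function $\psi:\mathbb E\to[1,\infty)$, with sublevel sets relatively compact in $\mathbb E$, such that

$$
\sup_NE\int_0^T\psi(V^N(s))\,ds<\infty .
$$

Let $D_\psi$ be the space of continuous $f$ on $\mathbb E$ such that for each $\varepsilon>0$ there is a constant $c_\varepsilon$ with

$$
|f|\le c_\varepsilon+\varepsilon\psi. \tag{2.1}
$$

Replacing $\psi$ by its lower semicontinuous envelope preserves Condition 2.2 and $D_\psi$. We therefore assume that the sets $\{\psi\le k\}$ are compact.

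Write $f_N\rightsquigarrow f$ if $f$ is continuous, $f_N\to f$ uniformly on $K\cap\mathbb E^N$ for each compact $K\subset\mathbb E$, and some $g\in D_\psi$ satisfies $|f_N|\le g$ on $\mathbb E^N$ for all large $N$. In that case

$$
f\in D_\psi\qquad\text{and}\qquad E\int_0^T|f_N-f|(V^N(s))\,ds\to0. \tag{2.2}
$$

Indeed, approximating points of $\mathbb E$ from $\mathbb E^N$ gives $|f|\le g$. By (2.1) for $g$, we then have $|f_N-f|\le4\varepsilon\psi$ outside the compact set $\{\psi\le c_\varepsilon/\varepsilon\}$, and on that set the convergence is uniform.

The next two conditions describe the fast dynamics. For $i=0,1,2$, let $\mathcal D_i\subset\bigcap_N\mathcal D(A_N)$ be a class of bounded Borel functions of $(v_0,\dots,v_i)$ that contains the smooth, compactly supported ones.

**Condition 2.3** (Multiscale convergence). For $h\in\mathcal D_0$, some element of $D_\psi$ dominates $|A_Nh|$ for all large $N$. For $i=1,2$ and $h\in\mathcal D_i$,

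$$
r_{i,N}^{-1}A_Nh\rightsquigarrow L_ih .
$$

**Condition 2.4** (Averaging). For each $(v_0,v_1)$, exactly one probability measure $\mu_{v_0,v_1}$ on $\mathbb E_2$ satisfies

$$
\int L_2h(v_0,v_1,v_2)\,\mu_{v_0,v_1}(dv_2)=0,\qquad h\in\mathcal D_2 .
$$

For each $v_0$, exactly one probability measure $\mu_{v_0}$ on $\mathbb E_1$ satisfies

$$
\iint L_1h(v_0,v_1,v_2)\,\mu_{v_0,v_1}(dv_2)\,\mu_{v_0}(dv_1)=0,\qquad h\in\mathcal D_1 .
$$

As usual, these measures are understood to be kernels. Wherever the integral exists, put

$$
\bar f(v_0)=\iint f(v_0,v_1,v_2)\,\mu_{v_0,v_1}(dv_2)\,\mu_{v_0}(dv_1).
$$

The remaining conditions concern the slow component and the corrector.

**Condition 2.5** (Drift and corrector). There are $\mathbb R^{d_0}$-valued functions $F^N$, $F$, $G_0$, $G_1$ and $H_N\in\mathcal D(A_N)^{d_0}$ such that

$$
M^{N,1}(t)=V_0^N(t)-V_0^N(0)-\int_0^tF^N(V^N(s))\,ds
$$

is a local martingale, $[V_0^N]_T\to0$ in probability, and

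$$
F^N\rightsquigarrow F,\qquad r_N(F^N-F)\rightsquigarrow G_0,\qquad r_N(F-\bar F-A_NH_N)\rightsquigarrow G_1 .
$$

Define the local martingales

$$
M^{N,2}(t)=H_N(V^N(t))-H_N(V^N(0))-\int_0^tA_NH_N(V^N(s))\,ds,\qquad Z^N=r_N(M^{N,1}-M^{N,2}).
$$

**Condition 2.6** (Covariation). We have $r_NE\|\Delta V_0^N\|_T\to0$. For some matrix function $G$ with entries in $D_\psi$,

$$
r_N\|H_N(V^N)\|_T\to0\qquad\text{and}\qquad r_N^2\,[V_0^N-H_N(V^N)]_T-\int_0^TG(V^N(s))\,ds\to0
$$

in probability.

**Condition 2.7** (Jumps of the corrector). The random variables $r_N\|\Delta H_N(V^N)\|_T$ are uniformly integrable.

**Remark 2.8.** Conditions 2.1–2.6 are the hypotheses of KKP, with the bounds in their Condition 2.10 absorbed into the symbol $\rightsquigarrow$ and with $\mathcal D_i$ the bounded part of their $\mathcal D(L_i)$. For closed $\mathbb E$, our $D_\psi$ is theirs. In general, (2.1) is the property used in the proof of their Lemma 2.9. For compact $\mathbb E$, take $\psi=1$. We have made two further requirements explicit.

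- We require $L_ih$ to be continuous. KKP assume measurability, but apply to $L_ih$ their Lemma 2.9, which covers only continuous functions.
- We add Condition 2.7. Given Condition 2.6, it is equivalent to $E\|\Delta Z^N\|_T\to0$. This is a hypothesis of the martingale central limit theorem, which KKP apply to $Z^N$.

Conditions 2.1–2.4 are in force in the three lemmas below. The first says that a slower function may be treated as a constant in the stationarity equation of a faster component.

**Lemma 2.9.** *For $i\in\{1,2\}$, $\phi\in\mathcal D_{i-1}$ and $h\in\mathcal D_i$,*

$$
E\,\Big\|\int_0^\cdot(\phi\,L_ih)(V^N(s))\,ds\Big\|_T\to0 .
$$

*Proof.* Put $p=r_{i-1,N}$ and $q=r_{i,N}$, so that $p/q\to0$ and $1\le p\le q$ for large $N$. The uniformly bounded processes $X=\phi(V^N)$ and $X'=h(V^N)$ satisfy

$$
dX=a\,ds+dm,\qquad dX'=a'\,ds+dm',
$$

where $m,m'$ are local martingales, $a=A_N\phi(V^N)$ and $a'=A_Nh(V^N)$. Conditions 2.2 and 2.3 give $E\int_0^T|a|\,ds=O(p)$ and $E\int_0^T|a'|\,ds=O(q)$. Integration by parts gives

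$$
\int_0^tXa'\,ds=X_tX'_t-X_0X'_0-\int_0^tX'a\,ds-\int_0^tX'_-\,dm-\int_0^tX_-\,dm'-[m,m']_t. \tag{2.3}
$$

Apply the same identity with both factors equal to $X$, localize, and take expectations. This yields

$$
E\,[m]_T\le\|\phi\|_\infty^2+2\|\phi\|_\infty\,E\int_0^T|a|\,ds=O(p).
$$

Likewise $E\,[m']_T=O(q)$. By Doob's inequality, the stochastic integrals in (2.3) have expected suprema $O(\sqrt p)$ and $O(\sqrt q)$. By Cauchy–Schwarz, $E\|[m,m']\|_T=O(\sqrt{pq})$.

Every term on the right of (2.3) therefore has expected supremum $O(\sqrt{pq})$. Divide by $q$, and use (2.2) to replace $a'/q$ by $L_ih(V^N)$. ∎

Since this estimate is uniform in time, it applies at arbitrary random times.

**Lemma 2.10.** *Let $\tau_N$ be any random variables with values in $[0,T]$. Every subsequence has a further subsequence along which*

$$
E\int_0^{\tau_N}f(V^N(s))\,ds\to\lambda\bar f\qquad\text{for all }f\in D_\psi,
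$$

*for some finite measure $\lambda$ on $\mathbb E_0$ with $\lambda\bar\psi<\infty$.*

*Proof.* Define $\nu_N$ by (1.2). Since $\sup_N\nu_N\psi<\infty$, Prokhorov's theorem gives a further subsequence converging weakly to a finite measure $\nu$ on $\mathbb E$. By lower semicontinuity, $\nu\psi<\infty$. Truncating $f\in D_\psi$ at $\pm c_\varepsilon$ changes it by at most $\varepsilon\psi$, so $\nu_Nf\to\nu f$.

By Lemma 2.9, $\nu(\phi L_ih)=0$ for every $h\in\mathcal D_i$ and every smooth, compactly supported $\phi(v_0,\dots,v_{i-1})$. Disintegrate

$$
\nu(dv)=\lambda(dv_0)\,\alpha_{v_0}(dv_1)\,\beta_{v_0,v_1}(dv_2),
$$

where $\alpha$ and $\beta$ are probability kernels. As $\phi$ is arbitrary, for each $h$ in $\mathcal D_2$ and $\mathcal D_1$ respectively,

$$
\int L_2h\,d\beta_{v_0,v_1}=0\quad\lambda\otimes\alpha\text{-a.e.},\qquad
\iint L_1h\,d\beta_{v_0,v_1}\,d\alpha_{v_0}=0\quad\lambda\text{-a.e.} \tag{2.4}
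$$

The null sets can be chosen independently of $h$. To see this, use the norm $\sup|f|/\psi$. Each $f\in D_\psi$ is the limit in this norm of $f\mathbf 1_{\{\psi\le k\}}$, and the spaces $C(\{\psi\le k\})$ are separable. So $\{L_ih:h\in\mathcal D_i\}$ has a countable dense subset. Almost all the conditional measures integrate $\psi$, so (2.4) extends from that subset to all $h$.

Condition 2.4 now gives $\beta_{v_0,v_1}=\mu_{v_0,v_1}$ almost everywhere. Substituting this in the second equation of (2.4) gives $\alpha_{v_0}=\mu_{v_0}$ almost everywhere. Hence $\nu f=\lambda\bar f$ and $\nu\psi=\lambda\bar\psi$. ∎

We obtain (1.1) by choosing the worst time.

**Lemma 2.11.** *Let $f\in D_\psi$.*

(a) *If $\bar f\equiv0$, then $E\|\int_0^\cdot f(V^N(s))\,ds\|_T\to0$.*

(b) *If $\|V_0^N-V_0\|_T\to0$ in probability for a continuous deterministic path $V_0$ in $\mathbb E_0$, then $\bar f(V_0)$ is integrable on $[0,T]$, and*

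$$
E\,\Big\|\int_0^\cdot f(V^N(s))\,ds-\int_0^\cdot\bar f(V_0(s))\,ds\Big\|_T\to0 .
$$

*Proof.* Put $R_N(t)=\int_0^tf(V^N(s))\,ds-c(t)$, where $c=0$ in (a) and $c(t)=\int_0^t\bar f(V_0(s))\,ds$ in (b). We claim that $ER_N(\tau_N)\to0$ for any random times $\tau_N\in[0,T]$. In case (a), this is immediate from Lemma 2.10.

In case (b), take a subsequence as in Lemma 2.10 along which also $\tau_N\Rightarrow\tau$. For bounded Lipschitz $\phi(v_0)$ we have $\bar\phi=\phi$, so

$$
\lambda\phi=\lim E\int_0^{\tau_N}\phi(V_0^N(s))\,ds=E\int_0^\tau\phi(V_0(s))\,ds .
$$

Thus $\lambda=E\int_0^\tau\delta_{V_0(s)}\,ds$. The choice $\tau_N=T$ shows that $\int_0^T\bar\psi(V_0(s))\,ds<\infty$, so $c$ is well defined and continuous. For general $\tau_N$ it follows that $\lambda\bar f=Ec(\tau)=\lim Ec(\tau_N)$, which proves the claim.

Now let $\tau_N$ be the first time at which the continuous process $R_N$ attains its maximum on $[0,T]$. The claim gives $E\max R_N\to0$, and the same argument applies to $-R_N$. Since $R_N(0)=0$, we have $\|R_N\|_T\le\max R_N+\max(-R_N)$. ∎

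**Theorem 2.12.** *Assume Conditions 2.1–2.6. Suppose that $\bar F$ extends to a $C^1$ function on an open set $O\supset\mathbb E_0$, and that*

$$
V_0(t)=V_0(0)+\int_0^t\bar F(V_0(s))\,ds
$$

*has a solution in $\mathbb E_0$ for all time, with $V_0(0)$ deterministic. Put $U^N=r_N(V_0^N-V_0)$, and suppose that $U^N(0)\Rightarrow U(0)$.*

(a) *For each $T$, $\|V_0^N-V_0\|_T\to0$ in probability.*

(b) *If Condition 2.7 also holds, then $(Z^N,U^N)\Rightarrow(M,U)$ in the Skorokhod space. Here $M$ is a continuous, centered Gaussian process with independent increments, independent of $U(0)$, with*

$$
E\,M(t)M(t)^{\mathsf T}=\Sigma(t):=\int_0^t\bar G(V_0(s))\,ds,
$$

*and*

$$
U(t)=U(0)+M(t)+\int_0^t\Big(\nabla\bar F(V_0(s))\,U(s)+\bar G_0(V_0(s))+\bar G_1(V_0(s))\Big)\,ds .
$$

*If $\bar G=\sigma\sigma^{\mathsf T}$, one may take $M=\int_0^\cdot\sigma(V_0(s))\,dW(s)$ for a standard Brownian motion $W$.*

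**Remark 2.13.** The case of two time scales is obtained by letting $\mathbb E_2$ be a point. The proof also works for any finite number of fast scales, since Lemma 2.9 involves only two consecutive scales and Lemma 2.10 identifies one kernel at a time.

*Proof of Theorem 2.12.* Fix $T$. Choose $\delta>0$ and $\chi\in C_c^\infty(O)$ such that $\chi=1$ on the $\delta$-neighborhood of $V_0([0,T])$. Put $b=\chi\bar F\in C^1_c(\mathbb R^{d_0})$ and $\ell=\sup|\nabla b|$. Let $\eta_N=\inf\{t:|V_0^N(t)-V_0(t)|\ge\delta\}$.

(a) The function $f(v)=\chi(v_0)F(v)-b(v_0)$ has components in $D_\psi$, and $\bar f\equiv0$. For $t\le T\wedge\eta_N$,

$$
V_0^N(t)-V_0(t)=e_N(t)+\int_0^t\big(b(V_0^N(s))-b(V_0(s))\big)\,ds,
$$

where

$$
e_N(t)=r_N^{-1}U^N(0)+M^{N,1}(t)+\int_0^t(F^N-F+f)(V^N(s))\,ds .
$$

Theorem A.1 with $\Sigma=0$ gives $\|M^{N,1}\|_T\to0$ in probability. Together with (2.2) and Lemma 2.11(a), this shows that $\|e_N\|_T\to0$ in probability. By Gronwall's inequality,

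$$
\|V_0^N-V_0\|_{T\wedge\eta_N}\le e^{\ell T}\|e_N\|_T .
$$

The left side is at least $\delta$ if $\eta_N\le T$. Hence $P(\eta_N\le T)\to0$, and (a) follows.

(b) By Condition 2.6, part (a) and Lemma 2.11(b),

$$
[Z^N]_t=r_N^2\,[V_0^N-H_N(V^N)]_t\to\Sigma(t)
$$

in probability. Conditions 2.6 and 2.7 give $E\|\Delta Z^N\|_T\to0$. Hence $Z^N\Rightarrow M$ by Theorem A.1.

To include a random initial value, we use a standard change of measure. Let $w>0$ be bounded and continuous. The densities $w(U^N(0))/Ew(U^N(0))$ are uniformly bounded and known at time zero, so reweighting by them preserves the hypotheses of Theorem A.1. Thus $Z^N\Rightarrow M$ under each such reweighting. It follows that $(U^N(0),Z^N)\Rightarrow(U(0),M)$, with independent components.

The definitions of $M^{N,1}$ and $M^{N,2}$ give the identity

$$
U^N(t)=Y^N(t)+\int_0^tr_N\big(\bar F(V_0^N(s))-\bar F(V_0(s))\big)\,ds, \tag{2.5}
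$$

where

$$
\begin{aligned}
Y^N(t)={}&U^N(0)+Z^N(t)+\int_0^tr_N(F^N-\bar F-A_NH_N)(V^N(s))\,ds\\
&+r_N\big(H_N(V^N(t))-H_N(V^N(0))\big).
\end{aligned}
$$

By Condition 2.5, $r_N(F^N-\bar F-A_NH_N)\rightsquigarrow G_0+G_1$. So (2.2), Lemma 2.11(b) and Condition 2.6 show that $(Z^N,Y^N)\Rightarrow(M,Y)$, with

$$
Y(t)=U(0)+M(t)+\int_0^t(\bar G_0+\bar G_1)(V_0(s))\,ds .
$$

Put $J=\nabla\bar F(V_0)$, and let $\Phi y$ be the solution of $u=y+\int_0^\cdot Ju\,ds$. By Gronwall's inequality, the linear map $\Phi$ is continuous for locally uniform convergence. As $Y$ is continuous, $(Z^N,\Phi Y^N)\Rightarrow(M,\Phi Y)=(M,U)$.

It remains to compare $U^N$ with $\Phi Y^N$. On $\{\eta_N>T\}$, equation (2.5) reads $U^N=Y^N+\int_0^\cdot J_NU^N\,ds$ on $[0,T]$, where

$$
J_N=\int_0^1\nabla b\big(V_0+\theta(V_0^N-V_0)\big)\,d\theta .
$$

Here $|J_N|\le\ell$, and $\|J_N-J\|_T\to0$ in probability by (a) and the uniform continuity of $\nabla b$. On the same event, Gronwall's inequality gives $\|U^N\|_T\le e^{\ell T}\|Y^N\|_T$, and then

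$$
\|U^N-\Phi Y^N\|_T\le Te^{2\ell T}\,\|J_N-J\|_T\,\|Y^N\|_T .
$$

The right side tends to zero in probability, which proves (b). The stochastic integral in the statement is a centered Gaussian process with the same covariance as $M$, so it has the same law. ∎

## 3. Examples

In the first two examples, $r_N=N$, $r_{1,N}=N^2$, $r_{2,N}=N^3$ and $\mathbb E^N=\mathbb E$. The space $\mathbb E_2$ is a point, and the test functions are smooth with compact support. Both examples satisfy the printed hypotheses of Theorem 2.11 of KKP and violate its conclusion.

### 3.1. A rare jump of the corrector

It is known that the martingale central limit theorem needs control of the large jumps; see the discussion in Section 2 of Whitt (2007). This example shows that Conditions 2.1–2.6 do not provide that control.

Let $\mathbb E_0=[0,\infty)$, let $\mathbb E_1$ be a point, and take $\psi(x)=1+x$. For a unit Poisson process $\Pi$, set

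$$
V_0^N(t)=N^{-2}\Pi(t/N),\qquad A_Nh(x)=N^{-1}\big(h(x+N^{-2})-h(x)\big),\qquad H_N(x)=N^2x .
$$

KKP explicitly allow any $H_N$ that meets their convergence conditions. All the limiting generators vanish, $F^N=N^{-3}$ and $A_NH_N=N^{-1}$. So Condition 2.5 holds with $F=G_0=0$ and $G_1=-1$. With probability tending to one there is no jump before time $T$, and $r_N|\Delta V_0^N|\le N^{-1}$. Hence Condition 2.6 holds with $G=0$.

Without Condition 2.7, the theorem would assert that $M=0$ and $U(t)=-t$. In fact,

$$
U^N(t)=N^{-1}\Pi(t/N)\to0,\qquad Z^N(t)=(N^{-1}-N)\big(\Pi(t/N)-t/N\big)\to t
$$

in probability.

### 3.2. A discontinuous fast generator

Let $\mathbb E_0=[0,1]$ and $\mathbb E_1=\{0,1\}$, and set

$$
L_1h(x,y)=h(x,\mathbf 1_{\{x>0\}})-h(x,y),\qquad A_Nh=N^{-1}y(1-x)\,\partial_xh+N^2L_1h .
$$

The unique equilibrium $\mu_x$ is the point mass at $\mathbf 1_{\{x>0\}}$. Started from $(N^{-2},1)$, the process is deterministic, with $V_1^N=1$ and $V_0^N(t)=1-(1-N^{-2})e^{-t/N}$.

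Take $H_N=0$. Every condition other than continuity of $L_1h$ holds, with $F=G=G_1=0$ and $G_0=y(1-x)$. Since $V_0=0$ and $\bar G_0(0)=0$, the theorem would assert that $U=0$. In fact, $U^N(t)\to t$.

### 3.3. The jump condition for Markov chains

Condition 2.7 is automatic when $r_NH_N$ is uniformly bounded, as in the Michaelis–Menten model in Section 5.2 of KKP. For unbounded correctors, consider a chain with generator

$$
A_Nh(v)=\sum_kq_k^N(v)\big(h(v+\zeta_k^N)-h(v)\big),
$$

and suppose that, for a constant $c$ independent of $N$,

$$
r_N^2\sum_kq_k^N(v)\,\big|H_N(v+\zeta_k^N)-H_N(v)\big|^2\le c\,\psi(v).
$$

Bounding the largest squared jump by the sum of the squared jumps gives

$$
E\big(r_N\|\Delta H_N(V^N)\|_T\big)^2\le c\,E\int_0^T\psi(V^N(s))\,ds .
$$

The right side is bounded in $N$, so Condition 2.7 holds.

## Appendix

### A.1. Martingale central limit theorem

The following is Theorem 7.1.4(a) of Ethier and Kurtz (1986). Whitt (2007) gives an exposition of the proof.

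**Theorem A.1.** *Let $M_N$ be càdlàg $\mathbb R^d$-valued local martingales with $M_N(0)=0$. Let $\Sigma$ be a continuous deterministic matrix function. Suppose that, for every $t>0$,*

$$
E\|\Delta M_N\|_t\to0\qquad\text{and}\qquad[M_N]_t\to\Sigma(t)\ \text{ in probability}.
$$

*Then $M_N\Rightarrow M$ in the Skorokhod space, where $M$ is the continuous, centered Gaussian process with independent increments and $E\,M(t)M(t)^{\mathsf T}=\Sigma(t)$.*
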